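\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dalfa}{\boldsymbol\alpha}
\newcommand{\afs}{\alpha_{\mathrm{fs}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\scal}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\RE}{Re}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[The relativistic one electron atom by the direct method]{The
ground state of the relativistic one electron atom by the direct method}
\author{Claude}
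\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coti Zelati and Nolasco on the
existence of a normalized ground state for the Maxwell--Dirac system
with a point nucleus. The min-max level is attained by weak lower
semicontinuity, and one elementary inequality shows that it is the
lowest positive critical level. The proof covers all atomic numbers
$2\le Z\le 124$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In units where $m=c=\hbar=1$, a free relativistic electron
$\psi\colon\R^3\to\C^4$ has the Hamiltonian
\[
D_0=-i\dalfa\cdot\nabla+\beta,\qquad
\beta=\begin{pmatrix}\mathbb I_2&0\\0&-\mathbb I_2\end{pmatrix},\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},
\]
with $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices. We write
$\Lambda_\pm$ for the projectors on its positive and negative spectrum.
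Suppose that the electron feels the potential $V(x)=-Z/\abs{x}$ of a
nucleus, and also the static field of its own charge
$\rho_\psi=\abs{\psi}^2$ and current $J_\psi=(\psi,\dalfa\psi)$. Its
stationary states then solve
\begin{equation}\label{eq:MDC}\tag{MDC}
\begin{cases}
\dalfa\cdot(-i\nabla-\afs A)\psi+\afs\Phi\psi+\beta\psi+\afs V\psi=\mu\psi,\\
\Phi=\rho_\psi*\abs{x}^{-1},\qquad A=J_\psi*\abs{x}^{-1},\qquad
\abs{\psi}_{L^2}=1 .
\end{cases}
\end{equation}
Here $\afs$ is the fine structure constant, for which any value in
$(0,\frac1{137}]$ is allowed. By a solution we mean a weak solution in
$H^{1/2}=H^{1/2}(\R^3;\C^4)$, that is, a critical point on the unit
sphere of $L^2$ of the energy
\[
\cI(\psi)=\scal{\psi}{(D_0+\afs V)\psi}
+\frac{\afs}{2}\iint
\frac{\rho_\psi(x)\rho_\psi(y)-J_\psi(x)\cdot J_\psi(y)}{\abs{x-y}}\,dx\,dy .
\]

We prove the following.

\begin{thm}\label{thm:main}
Let $2\le Z\le124$. Then \eqref{eq:MDC} has a solution $(\psi,\mu)$ with
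$\mu\in(0,1)$ and $\psi\in H^{1/2}\cap W^{1,q}_{\mathrm{loc}}$ for all
$1\le q<3/2$. It is a ground state: $\cI(\psi)>0$, and
$\cI(\psi)\le\cI(\psi')$ for every solution $(\psi',\mu')$ such that
$\cI(\psi')>0$ or $\mu'>0$. Moreover
\begin{equation}\label{eq:minmax}
\cI(\psi)=\min_{w\in\Lambda_+H^{1/2}\setminus\{0\}}\ \
\max_{\substack{\phi\in\C w\oplus\Lambda_-H^{1/2}\\ \abs{\phi}_{L^2}=1}}\cI(\phi),
\end{equation}
and for $w=\Lambda_+\psi$ the only maximizer, up to phase, is $\psi$.
\end{thm}

For $4<Z<124$ this theorem is due to Coti Zelati and Nolasco
\cite{CZN19}, who introduced \eqref{eq:minmax} as a nonlinear version of
the min-max principle for Dirac eigenvalues (see \cite{DES}). Their proof
moves the problem to a half space of $\R^4$. There the inner maximum is
found by a Palais--Smale analysis. It is shown to be unique by a second
variation computation and the mountain pass theorem, and to be smooth in
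$w$ by the implicit function theorem. The outer minimum then requires the
Borwein--Preiss principle. The scheme was later carried out directly in
$H^{1/2}$ for related equations \cite{N21,CZN23,CZN23b}, and in
\cite{CZN23b} concavity takes the place of the mountain pass. These works
still rely on Palais--Smale sequences and on the smoothness of the
maximizer.

We keep \eqref{eq:minmax} and use none of these tools. Two observations
make this possible. First, a constrained critical point $\psi$ with
positive multiplier satisfies
$\cI(t\psi+\eta)\le\cI(\psi)-\frac12\abs{\eta}_{H^{1/2}}^2$ for all
normalized $t\psi+\eta$ with $\eta\in\Lambda_-H^{1/2}$
(Proposition~\ref{prop:key}). This gives at once the uniqueness of the
maximizer, its stability and the ground state property. Second, if one
extra coordinate is added to hold the charge that may escape to infinity,
the outer minimum is attained by lower semicontinuity. A test function
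then shows that the extra coordinate vanishes.

Several ingredients have earlier sources. Proposition~\ref{prop:key} is
modelled on an inequality of Szulkin and Weth \cite{SW} for unconstrained
problems, and its first step, testing with $\Lambda_+\psi-\Lambda_-\psi$,
is taken from \cite{CZN19}. Concavity in the negative directions is used
in \cite{BJ,ES}. The extra coordinate is a form of the relaxed constraint
of Lieb and Simon \cite{LS}, which S\'er\'e \cite{Sere} uses for the
Dirac--Fock model. Spread out radial test functions appear in
\cite{LS} and in \cite{CZN19}.

\begin{rem}
In \cite{CZN19} the solution is called the ground state ``up to phase''.
The uniqueness proved there is that of the inner maximizer, as in
Theorem~\ref{thm:main}. It cannot hold among all solutions. Indeed, time
reversal $\Theta\psi=\operatorname{diag}(\sigma_2,\sigma_2)\bar\psi$
commutes with $D_0$ and anticommutes with $\dalfa$, so it preserves
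$\rho_\psi$ and reverses $J_\psi$. Thus $\Theta\psi$, which is orthogonal
to $\psi$, is a solution with the same energy and the same $\mu$.
\end{rem}

\section{Notation and preliminary results}

We set $\abs{\psi}^2_{H^{1/2}}=\int\sqrt{1+\abs{p}^2}\,\abs{\hat\psi}^2\,dp$
and $\cC(f,g)=\iint f(x)g(y)\abs{x-y}^{-1}\,dx\,dy$. The projectors
$\Lambda_\pm$ commute with scalar Fourier multipliers, and
$D_0\Lambda_\pm=\pm\sqrt{1-\Delta}\,\Lambda_\pm$. For a hermitian form $h$
we write $h(u)=h(u,u)$.

\begin{rem}\label{rem:facts}
We shall use the following known facts.
\begin{description}
\item[Hardy] $\abs{\abs{x}^{-1}f}_{L^2}\le2\abs{\nabla f}_{L^2}$ for
$f\in H^1$. By translation and Minkowski's inequality,
$\abs{(\sigma*\abs{x}^{-1})f}_{L^2}\le2\abs{\sigma}_{L^1}\abs{\nabla f}_{L^2}$.
\item[Kato \cite{Herbst}] $\int\rho_\psi/\abs{x}\le\frac\pi2\abs{\psi}^2_{H^{1/2}}$.
By translation, $\rho_\psi*\abs{x}^{-1}\le\frac\pi2\abs{\psi}^2_{H^{1/2}}$
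everywhere.
\item[Tix \cite{Tix,EPS}] $\int\rho_\psi/\abs{x}\le\gamma_T\abs{\psi}^2_{H^{1/2}}$
for $\psi\in\Lambda_+H^{1/2}$, where $\gamma_T=\frac12(\frac\pi2+\frac2\pi)$.
\item[Newton {\cite[Theorem 9.7]{LL}}] If $\sigma\ge0$ is radial, then
$\sigma*\abs{x}^{-1}\le\int\sigma/\abs{x}$ everywhere.
\item[Positivity {\cite[Theorem 9.8]{LL}}] $\cC(f,f)\ge0$ for real
$f\in L^1\cap L^{3/2}$.
\end{description}
\end{rem}

Since $124\,\gamma_T<136.9$, we have
\[
\kappa:=1-Z\afs\gamma_T>0,\qquad \delta:=\tfrac\pi2\afs<\tfrac1{48},\qquad Z>1 .
\]
Nothing else about $Z$ and $\afs$ will be used.

We work in the enlarged space $X=H^{1/2}\oplus\C$, in which $H^{1/2}$ is
identified with $H^{1/2}\oplus\{0\}$. For $u=(\psi,z)\in X$ let
\[
\abs{u}_2^2=\abs{\psi}_{L^2}^2+\abs{z}^2,\qquad
\norm{u}^2=\abs{\psi}^2_{H^{1/2}}+\abs{z}^2,\qquad
\cI(u)=\cI(\psi)+\abs{z}^2,
\]
and let $\scal{\cdot}{\cdot}$ be the scalar product of $\abs{\cdot}_2$.
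One may think of $z$ as the amplitude of an electron at rest at infinity.
In pointwise expressions, such as $\rho_u$, only the spinor component of
$u$ enters. We write $u=u_++u_-$ according to the splitting
\[
X=X_+\oplus X_-,\qquad X_+=\Lambda_+H^{1/2}\oplus\C,\qquad X_-=\Lambda_-H^{1/2},
\]
which is orthogonal for both norms. The quadratic part of $\cI$ is
$\cQ(u)=\norm{u_+}^2-\norm{u_-}^2+\afs\int V\rho_u$. By Tix's inequality
and $V\le0$,
\begin{equation}\label{eq:Q}
\cQ(w)\ge\kappa\norm{w}^2\quad(w\in X_+),\qquad
\cQ(\eta)\le-\norm{\eta}^2\quad(\eta\in X_-).
\end{equation}

For the quartic part we put $j(u,v)=\bigl(\RE(u,v),\RE(u,\dalfa v)\bigr)$
and $j_u=j(u,u)=(\rho_u,J_u)$. For $\R^4$-valued functions
$k=(k_0,\dots,k_3)$ and $l$ we put
\[
\cB(k,l)=\afs\Bigl(\cC(k_0,l_0)-\sum_{i=1}^3\cC(k_i,l_i)\Bigr),
\qquad\text{so that}\quad \cI(u)=\cQ(u)+\tfrac12\cB(j_u,j_u).
\]
The mean field of $u$ and its hermitian form are
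\[
W_u=\afs(\rho_u-\dalfa\cdot J_u)*\abs{x}^{-1},\qquad
N_u(v,v')=\int(v,W_uv')\,dx ,
\]
and $\RE N_u(v,v')=\cB(j_u,j(v,v'))$.

Since $\dalfa\cdot n$ is unitary for every unit vector $n$, both
components of $j(u,v)$ have modulus at most $\abs{u}\abs{v}$. In
particular $\abs{J_u}\le\rho_u$, and so
$0\le W_u\le2\afs\,\rho_u*\abs{x}^{-1}$ as matrices. The Cauchy--Schwarz
inequality gives $\cC(\abs{u}\abs{v},\abs{u}\abs{v})\le\cC(\rho_u,\rho_v)$.
By the positivity of $\cC$, for spinors in $L^2\cap L^3\supset H^{1/2}$,
\begin{equation}\label{eq:BB}
\abs{\cB(j(u,v),j(u',v'))}\le
2\afs\,\cC(\rho_u,\rho_v)^{1/2}\,\cC(\rho_{u'},\rho_{v'})^{1/2}.
\end{equation}
Using Kato's inequality and $\cB(k,k)\le\afs\cC(k_0,k_0)$ we also obtain,
for $u,v\in X$,
\begin{equation}\label{eq:N}
0\le N_u(v)\le2\delta\abs{u}_2^2\norm{v}^2,\qquad
\cB(j(u,v),j(u,v))\le\delta\abs{u}_2^2\norm{v}^2 .
\end{equation}
Thus $\cI$ is a continuous polynomial on $X$, with nonnegative quartic
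part. From $j_{u+v}=j_u+k$, where $k=j(2u+v,v)$, we get the exact expansion
\begin{equation}\label{eq:exp}
\cI(u+v)=\cI(u)+d\cI(u)[v]+\cQ(v)+N_u(v)+\tfrac12\cB(k,k),
\end{equation}
with $d\cI(u)[v]=2\RE(\cQ+N_u)(u,v)$.

\begin{lem}\label{lem:concave}
Let $u\in X$ and $\eta\in X_-$.
\begin{itemize}
\item[(i)] If $\abs{u}_2\le1$ and $\cI(u)\ge0$, then $\norm{u_-}^2\le2\norm{u_+}^2$.
\item[(ii)] If $\abs{u}_2^2\le2$ and $\abs{u+\eta}_2^2\le2$, then
\[
\cI(u+\eta)\le\cI(u)+d\cI(u)[\eta]-(1-8\delta)\norm{\eta}^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), note that
$\cI(u)\le\norm{u_+}^2-\norm{u_-}^2+\frac\delta2\norm{u}^2$ by
\eqref{eq:N}. For (ii), take $v=\eta$ in \eqref{eq:exp}. Since
$\abs{2u+\eta}_2^2\le8$, the last three terms are at most
$-\norm{\eta}^2$, $4\delta\norm{\eta}^2$ and $4\delta\norm{\eta}^2$.
\end{proof}

The next lemma reflects the fact that the essential spectrum of the
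Brown--Ravenhall operator begins at $1$, see \cite{EPS}.

\begin{lem}\label{lem:lsc}
If $r_n\rightharpoonup0$ in $\Lambda_+H^{1/2}$, then
$\liminf\bigl(\cQ(r_n)-\abs{r_n}_2^2\bigr)\ge0$. Moreover, for every
$u\in H^{1/2}$,
\[
\liminf\bigl(\cI(u+r_n)-\abs{u+r_n}_2^2\bigr)\ge\cI(u)-\abs{u}_2^2 .
\]
\end{lem}

\begin{proof}
Write $r_n=r_n'+r_n''$, with Fourier supports in
$\{\abs{p}\le1/\kappa\}$ and in its complement. The functions $r_n'$ are
bounded in $L^2\cap L^\infty$ and tend to zero pointwise, so
$\int\abs{r_n'}^2/\abs{x}\to0$. Hence
\[
\cQ(r_n)-\abs{r_n}_2^2=\bigl(\norm{r_n'}^2-\abs{r_n'}_2^2\bigr)
+\bigl(\cQ(r_n'')-\abs{r_n''}_2^2\bigr)+o(1).
\]
Both brackets are nonnegative, the second because
$\cQ(r_n'')\ge\kappa\norm{r_n''}^2\ge\abs{r_n''}_2^2$. This proves the
first claim. It also proves the second for the quadratic part, since the
cross terms between $u$ and $r_n$ tend to zero. The quartic part has a
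nonnegative integrand, and $r_n\to0$ almost everywhere along a
subsequence of any subsequence, so Fatou's lemma applies to it.
\end{proof}

\section{Maximization problem}

For $w\in X\setminus X_-$ we define
\[
\cX_w=\{\,u\in\C w\oplus X_- : \abs{u}_2=1\,\},\qquad
\lambda(w)=\sup_{\cX_w}\cI .
\]
Both depend only on the line $\C w_+$, so we may take $w\in X_+$ with
$\abs{w}_2=1$. In that case \eqref{eq:Q} gives
\begin{equation}\label{eq:coercive}
\lambda(w)\ge\cI(w)\ge\kappa\norm{w}^2\ge\kappa .
\end{equation}

\begin{lem}\label{lem:max}
The supremum $\lambda(w)$ is attained. For each maximizer $\psi$ there is
$\mu>0$ such that
\begin{equation}\label{eq:crit}
d\cI(\psi)[v]=2\mu\RE\scal{\psi}{v}\qquad\text{for all } v\in\C\psi+X_- .
\end{equation}
\end{lem}

\begin{proof}
We maximize on the ball $\{u\in\C w\oplus X_-:\abs{u}_2\le1\}$. A
maximizing sequence $u_n=t_nw+\eta_n$ is bounded by \eqref{eq:coercive}
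and Lemma~\ref{lem:concave}(i). We may thus assume that $t_n\to t$ and
$\eta_n\rightharpoonup\eta$. Then $\psi=tw+\eta$ lies in the ball, and by
Lemma~\ref{lem:concave}(ii)
\[
\cI(u_n)\le\cI(t_nw+\eta)+d\cI(t_nw+\eta)[\eta_n-\eta]\longrightarrow\cI(\psi).
\]
So $\psi$ is a maximizer in the ball. Since
$\cI(s\psi)\ge s^2\cI(\psi)>\cI(\psi)$ for $s>1$, we have
$\abs{\psi}_2=1$. Finally, every maximizer on $\cX_w$ satisfies
\eqref{eq:crit} by Lagrange's rule, and the choice $v=\psi$ gives
\begin{equation}\label{eq:mu}
\mu=\cI(\psi)+\tfrac12N_\psi(\psi)\ge\cI(\psi),
\end{equation}
which is positive.
\end{proof}

The converse, in a quantitative form, is our main tool.

\begin{prop}\label{prop:key}
Let $\psi\in X$, $\abs{\psi}_2=1$, satisfy \eqref{eq:crit} with $\mu>0$.
Then $\psi_+\ne0$ and
\begin{equation}\label{eq:key}
\cI(t\psi+\eta)\le\cI(\psi)-\tfrac12\norm{\eta}^2
\qquad\text{if } t\in\C,\ \eta\in X_-,\ \abs{t\psi+\eta}_2=1 .
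\end{equation}
In particular $\psi$ is, up to phase, the only maximizer of $\cI$ on $\cX_\psi$.
\end{prop}

\begin{proof}
Let $N=N_\psi$. We take $v=\psi_+-\psi_-=\psi-2\psi_-$ in
\eqref{eq:crit} and find
\[
\mu\bigl(\abs{\psi_+}_2^2-\abs{\psi_-}_2^2\bigr)
=\cQ(\psi_+)-\cQ(\psi_-)+N(\psi_+)-N(\psi_-).
\]
By \eqref{eq:N}, $4N(\psi_-)\le\frac12\norm{\psi_-}^2$. Since $N\ge0$, we
also have $N(\psi_+)+3N(\psi_-)\ge\frac34N(\psi)$. Together with
\eqref{eq:Q} this gives
\begin{equation}\label{eq:apriori}
\mu\bigl(\abs{\psi_+}_2^2-\abs{\psi_-}_2^2\bigr)\ge
\kappa\norm{\psi_+}^2+\tfrac12\norm{\psi_-}^2+\tfrac34N(\psi).
\end{equation}
Hence $\abs{\psi_+}_2^2>\frac12$ and $\frac34N(\psi)\le\mu\abs{\psi_+}_2^2$.

Now let $\phi=t\psi+\eta$ with $\abs{\phi}_2=1$. By phase invariance we
may assume $t\ge0$. Since $\phi_+=t\psi_+$, we have $t^2\le2$. The number
$\tau=t^2-1$ equals $-\RE\scal{\eta}{\phi_-+t\psi_-}$, so by the
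Cauchy--Schwarz inequality
\[
\abs{\tau}\,\abs{\psi_+}_2\le
\bigl(\abs{\psi_+}_2\abs{\phi_-}_2+\abs{\psi_-}_2\abs{\phi_+}_2\bigr)\abs{\eta}_2
\le\abs{\eta}_2 .
\]
Therefore
\begin{equation}\label{eq:tau}
\tfrac34\tau^2N(\psi)\le\mu\abs{\eta}_2^2 .
\end{equation}
Put $S=\cI-\mu\abs{\cdot}_2^2$. From \eqref{eq:crit} with $v=\psi$ and
with $v=\eta$ we compute
\begin{align*}
S(t\psi)&=\bigl(\tfrac12t^4-t^2\bigr)N(\psi)=S(\psi)+\tfrac12\tau^2N(\psi),\\
dS(t\psi)[\eta]&=2t\tau\RE N(\psi,\eta)\le\tfrac14\tau^2N(\psi)+4t^2N(\eta)
\le\tfrac14\tau^2N(\psi)+16\delta\norm{\eta}^2 .
\end{align*}
Lemma~\ref{lem:concave}(ii) with $u=t\psi$ now yields
\begin{align*}
S(\phi)&\le S(t\psi)+dS(t\psi)[\eta]-\mu\abs{\eta}_2^2-(1-8\delta)\norm{\eta}^2\\
&\le S(\psi)+\tfrac34\tau^2N(\psi)-\mu\abs{\eta}_2^2-(1-24\delta)\norm{\eta}^2 .
\end{align*}
Since $S(\phi)-S(\psi)=\cI(\phi)-\cI(\psi)$ and $24\delta<\frac12$,
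\eqref{eq:key} follows from \eqref{eq:tau}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $E=\inf\{\lambda(w):w\in X_+,\ \abs{w}_2=1\}$. By
\eqref{eq:coercive}, $E\ge\kappa>0$.

\begin{lem}\label{lem:min}
The infimum $E$ is attained.
\end{lem}

\begin{proof}
A minimizing sequence $w_n=(v_n,z_n)$ is bounded by \eqref{eq:coercive},
so we may assume that $v_n\rightharpoonup v$ in $\Lambda_+H^{1/2}$. Set
$w=\bigl(v,(1-\abs{v}_2^2)^{1/2}\bigr)$. If $tw+\eta\in\cX_w$, then
$\abs{t}^2+\abs{\eta}_2^2=1$, and so $tw_n+\eta\in\cX_{w_n}$. The
functional $\cI-\abs{\cdot}_2^2$ does not depend on the extra coordinate.
Hence Lemma~\ref{lem:lsc} gives
\[
\cI(tw+\eta)\le\liminf\cI(tw_n+\eta)\le\lim\lambda(w_n)=E ,
\]
that is, $\lambda(w)\le E$.
\end{proof}

We fix a minimizer $w$, a maximizer $\psi\in\cX_w$ and its multiplier
$\mu>0$. Let
\[
h=\cQ+N_\psi-\mu\scal{\cdot}{\cdot},\qquad \cE(u)=\cI(u/\abs{u}_2),\qquad
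M=\tfrac12d^2\cE(\psi).
\]
Then $d\cE(\psi)[v]=2\RE h(\psi,v)$. For $f\in X$ we write
$M(f)=M(f,f)$ and
$L(f)=\sup\{\abs{M(f,\eta)}:\eta\in X_-,\ \norm{\eta}\le1\}$.

\begin{lem}\label{lem:EL}
For all $f\in X$ we have $h(\psi,f)=0$ and $M(f)+4L(f)^2\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:key},
\begin{equation}\label{eq:keyE}
\cE(\psi+\eta)\le E-\frac{\norm{\eta}^2}{2\abs{\psi+\eta}_2^2}
\qquad\text{for all }\eta\in X_- .
\end{equation}
Thus $d\cE(\psi)[\eta]=0$ and $M(\eta)\le-\frac12\norm{\eta}^2$ on $X_-$.

For small real $\epsilon$ we have $\lambda(\psi+\epsilon f)\ge E$. By
Lemmas~\ref{lem:max} and~\ref{lem:concave}(i) there are
$\eta_\epsilon\in X_-$, bounded as $\epsilon\to0$, such that
$\cE(\psi+\epsilon f+\eta_\epsilon)\ge E$. The derivative of $\cE$ is
bounded on bounded subsets of $\{\abs{u_+}_2\ge\frac12\}$. Hence
$\cE(\psi+\eta_\epsilon)\ge E-O(\abs{\epsilon})$, and \eqref{eq:keyE}
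shows that $\eta_\epsilon\to0$. By Taylor's formula, for small $\epsilon$,
\begin{align*}
0&\le\cE(\psi+\epsilon f+\eta_\epsilon)-E\\
&\le\epsilon\,d\cE(\psi)[f]+\epsilon^2M(f)
+2\abs{\epsilon}L(f)\norm{\eta_\epsilon}
-\tfrac14\norm{\eta_\epsilon}^2+O(\abs{\epsilon}^3)\\
&\le\epsilon\,d\cE(\psi)[f]+\epsilon^2\bigl(M(f)+4L(f)^2\bigr)+O(\abs{\epsilon}^3).
\end{align*}
As $\epsilon$ may have either sign, $\RE h(\psi,f)=0$ and
$M(f)+4L(f)^2\ge0$. Replacing $f$ by $if$ we get $h(\psi,f)=0$.
\end{proof}

\begin{lem}\label{lem:mu}
$\mu<1$.
\end{lem}

\begin{proof}
We first compute $M$. If $\abs{\psi+y}_2=1$, then
$d\cI(\psi)[y]=2\mu\RE\scal{\psi}{y}=-\mu\abs{y}_2^2$. So \eqref{eq:exp}
becomes $\cI(\psi+y)=E+h(y)+\frac12\cB(k,k)$, with $k=j(2\psi+y,y)$. Now
\[
\frac{\psi+v}{\abs{\psi+v}_2}=\psi+v'+O(\norm{v}^2),\qquad
v'=v-\RE\scal{\psi}{v}\,\psi,
\]
and $h(v')=h(v)$ because $h(\psi,\cdot)=0$. Therefore
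\begin{equation}\label{eq:M}
M(u,v)=\RE h(u,v)+2\cB\bigl(j(\psi,u'),j(\psi,v')\bigr).
\end{equation}

Fix a real radial $g\in C_0^\infty(\{1<\abs{x}<2\})$ with
$\abs{g}_{L^2}=1$, and let $b=\int g^2/\abs{x}$. For large $R$ consider
the spinor
\[
f(x)=e^{i\theta}R^{-3/2}g(x/R)\,(1,0,0,0)^T ,
\]
where $\theta=\theta(R)$ is chosen so that $\RE\scal{\psi}{f}=0$, that
is, $f'=f$. We estimate the terms of \eqref{eq:M} as $R\to\infty$.

The lower components of $f$ vanish, so $\scal{f}{D_0f}=1$ and $J_f=0$. By
Newton's theorem $\rho_f*\abs{x}^{-1}\le b/R$. Since $\int\rho_\psi\le1$,
\[
h(f)=1-\mu-\afs Z\,\frac bR+\afs\,\cC(\rho_\psi,\rho_f)
\le1-\mu-\afs(Z-1)\frac bR .
\]
Next, for $\eta\in X_-$,
\[
h(f,\eta)=\scal{(D_0-1+\afs V+W_\psi)f+(1-\mu)\Lambda_-f}{\eta}.
\]
Here $(D_0-1)f=-i\dalfa\cdot\nabla f$, and
$\abs{\Lambda_-f}_2\le\frac12\abs{(D_0-1)f}_2$ because $D_0-1\le-2$ on the
range of $\Lambda_-$. Hardy's inequality bounds $Vf$ and $W_\psi f$. Thus
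\[
\abs{h(f,\eta)}\le C\abs{\nabla f}_{L^2}\norm{\eta}=O(R^{-1})\norm{\eta}.
\]
Finally $j(\psi,f)=j(\psi_R,f)$, where
$\psi_R=\mathbf 1_{\{\abs{x}>R\}}\psi$, and
\[
\cC(\rho_{\psi_R},\rho_f)\le\frac bR\int_{\abs{x}>R}\rho_\psi=o(R^{-1}).
\]
By \eqref{eq:BB}, the term with $\cB$ in \eqref{eq:M} is then $o(R^{-1})$
for $u=v=f$, and $o(R^{-1/2})\norm{\eta}$ for $u=f$, $v=\eta$.

We conclude that $L(f)^2=o(R^{-1})$, and Lemma~\ref{lem:EL} gives
\[
0\le1-\mu-\afs(Z-1)\frac bR+o(R^{-1}).
\]
Since $Z>1$, taking $R$ large we obtain $\mu<1$.
\end{proof}

We can now finish the proof. Testing $h(\psi,\cdot)=0$ with
$(0,1)\in H^{1/2}\oplus\C$ shows that the extra coordinate $z$ of $\psi$
satisfies $(1-\mu)z=0$. Hence $z=0$. So $\psi$ is a normalized spinor, and
$h(\psi,\cdot)=0$ is the weak form of \eqref{eq:MDC}, with $\mu\in(0,1)$
and $\cI(\psi)=E>0$. Since $w\in\C\psi_+\subset\Lambda_+H^{1/2}$,
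\eqref{eq:minmax} holds. The maximizer is unique up to phase by
Proposition~\ref{prop:key}.

Let $(\psi',\mu')$ be any solution with $\cI(\psi')>0$ or $\mu'>0$. It
satisfies \eqref{eq:crit} and hence \eqref{eq:mu}, so $\mu'>0$ in both
cases. Proposition~\ref{prop:key} then gives
$\cI(\psi')=\lambda(\psi')\ge E$.

It remains to check the regularity. Let $1<q<3/2$. The potential $W_\psi$
is bounded by Kato's inequality, $\psi\in L^3$, and
$V\in L^s_{\mathrm{loc}}$ for all $s<3$. So the equation gives
$D_0(\chi\psi)\in L^q$ for every $\chi\in C_0^\infty(\R^3)$. By Mikhlin's
multiplier theorem $D_0^{-1}=D_0(1-\Delta)^{-1}$ maps $L^q$ into
$W^{1,q}$. Thus $\psi\in W^{1,q}_{\mathrm{loc}}$, and the case $q=1$
follows by inclusion. \qed

\begin{rem}
One might rank solutions by $\mu$ rather than by $\cI$. A lowest positive
state exists in this sense too, although we do not claim that it is the
same one. Let $(\psi_n,\mu_n)$ be solutions with $\mu_n$ decreasing to the
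infimum $\mu_*<1$ of the positive eigenvalues of \eqref{eq:MDC}. By
\eqref{eq:apriori}, $\mu_*>0$ and $\psi_n$ is bounded in $H^{1/2}$, so
$W_{\psi_n}$ is bounded in $L^\infty$. Along a subsequence
$r_n=\psi_n-\psi_*\rightharpoonup0$ for some $\psi_*$. Let
$h_n=\cQ+N_{\psi_n}-\mu_n\scal{\cdot}{\cdot}$ and
$s_n=r_{n,+}-r_{n,-}$. By Rellich's theorem $\int\abs{\psi_*}\abs{s_n}\to0$,
so $h_n(r_n,s_n)=-h_n(\psi_*,s_n)\to0$. On the other hand, by
Lemma~\ref{lem:lsc}, \eqref{eq:Q} and \eqref{eq:N},
\[
\RE h_n(r_n,s_n)=h_n(r_{n,+})-h_n(r_{n,-})
\ge(1-\mu_n)\abs{r_{n,+}}_2^2+\tfrac12\norm{r_{n,-}}^2+o(1).
\]
Hence $\psi_n\to\psi_*$ in $L^2$ and $j_{\psi_n}\to j_{\psi_*}$ in $L^1$.
By Hardy's inequality $W_{\psi_n}v\to W_{\psi_*}v$ in $L^2$ for every
$v\in H^1$, so $(\psi_*,\mu_*)$ solves \eqref{eq:MDC}. Its regularity
follows as above.
\end{rem}

\end{document}
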